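\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=MidnightBlue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cls}[1]{\textup{\textsf{#1}}}
\newcommand{\JC}{\textup{JC}}
\newcommand{\EoPL}{\textup{\textsc{EoPL}}}
\newcommand{\Pass}{\textup{\textsc{Pass}}}
\newcommand{\Cut}{\textup{\textsc{Cut}}}
\newcommand{\Jump}{\textup{\textsc{Jump}}}
\newcommand{\tW}{\mathsf{w}}
\newcommand{\tE}{\mathsf{e}}
\newcommand{\tN}{\mathsf{n}}
\newcommand{\tS}{\mathsf{s}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\Hit}{Hit}
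\DeclareMathOperator{\face}{face}

\begin{document}

\begin{center}
{\huge The Jordan Curve Problem is CLS-Complete}\\[8mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
Two curves that join the two pairs of opposite corners of a square must meet. We prove that finding a meeting point, when the curves are grid walks described by circuits, is complete for $\cls{CLS}=\cls{PPAD}\cap\cls{PLS}$. This answers a question of Adler, Daskalakis, and Demaine (2016). The hardness proof rests on new planar gadgets (called \emph{switches}) that let a single gap in a curve be controlled by an \cls{NP} predicate. We also show that the bracket principle, which lies behind supercritical tradeoffs for monotone circuits, is strictly weaker than the Jordan curve problem in the black-box model.
\end{abstract}

\section{Introduction}

In the \emph{Jordan curve problem} ($\JC$), also called \emph{crossing curves}, we are given a red walk and a blue walk on an exponentially large square grid. Each is described by a circuit that maps a time to a position. The walks join the two pairs of opposite corners, and the task is to find a red time and a blue time with the same position. Adler, Daskalakis, and Demaine~\cite{ADD16} placed $\JC$ in \cls{PPAD} and asked for its exact complexity. G\"o\"os, Maystre, Risse, and Sokolov~\cite{GMRS25} report that their supercritical tradeoff for monotone circuits grew out of attempts to answer this question. Recently Hollender, Maystre, and Risse~\cite{HMR26} proved that $\JC$ is \cls{UEOPL}-hard. They left open whether it lies in \cls{PLS}, and raised the possibility that it is complete for no known class. Our main result classifies the problem.

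\begin{theorem}[Main result for curves]\label{thm:main}
$\JC$ is \cls{CLS}-complete under polynomial-time many-one reductions.
\end{theorem}

Here \cls{CLS} is the class of continuous local search problems~\cite{DP11}. It equals $\cls{PPAD}\cap\cls{PLS}$~\cite{FGHS23} and also the end-of-potential-line class \cls{EOPL}~\cite{GHJ24a}. Finding where two curves cross is therefore exactly as hard as finding a point where gradient descent stops. In particular, $\JC$ is not \cls{PPAD}-complete unless $\cls{PPAD}\subseteq\cls{PLS}$. Our reductions are black-box, so in that model $\JC$ is unconditionally neither \cls{PPAD}-hard nor in \cls{UEOPL}; see~\cite{GHJ24b} for the separations of these classes.

The tradeoff in~\cite{GMRS25} is based on the \emph{bracket principle}: a well-parenthesised string of red and blue brackets that starts red and ends blue contains a red closing bracket directly followed by a blue opening bracket. The associated search problem reduces to $\JC$ and lies between \cls{UEOPL} and \cls{EOPL}, and~\cite{GMRS25} asks whether it is complete for a known class. We rule out the upper end of this range in the black-box model.

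\begin{theorem}[Main result for brackets]\label{thm:bracket}
Neither end-of-potential-line nor $\JC$ has an efficient black-box reduction to the bracket principle.
\end{theorem}

\subsection{New technique: Switches}

The reduction in~\cite{HMR26} starts from two parallel curves. It opens a gap in one of them for each vertex on a line of the given instance, and the curve avoids its gap by a detour through neighbouring gaps of the other curve. This needs the line to be unique. With many lines, a detour runs into the gaps of other lines and needs detours of its own, and these nest exponentially deep.

We would like to have just one gap per value $i$ of the potential, open when \emph{some} line reaches potential~$i$. This condition is an \cls{NP} predicate, which the curves cannot evaluate. A \emph{switch} is a box that behaves like such a gap nevertheless. Blue can cross the box vertically if it holds a witness for the predicate. Red tries to cross horizontally. On the way it may come upon a witness, and whenever it holds one it may \emph{jump}, that is, take a detour outside the box.

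\paragraph{Inclusion--exclusion in the plane.}
The cost of a switch is the depth of recursion at which it jumps. If we build a switch for $A\lor B$ from switches for $A$ and $B$ in the obvious way, the detours of one lead through the other, and the costs add up. We give a planar gadget for the identity
\[
A\lor B \;=\; A-(A\land B)+B
\]
whose cost is essentially the \emph{maximum} of the costs of the three terms. The gadget extends to exponentially many terms.

\paragraph{Hiding the last term.}
To make progress, every term should ignore a noticeable fraction of the candidate witnesses. Consider a conjunction of $r$ disjunctions, and split each disjunction in two. The possible patterns of true halves are the $3^r$ faces of the $r$-cube. A term that ignores some half accounts for an even number of faces, so at least one face is always left over. We use the given instance a second time, to push this face along its lines. Every leftover face then names a solution, and at such faces we can let the curves cross.

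\paragraph{Proof overview.}
Theorem~\ref{thm:main} follows from the next two theorems, which we prove in Sections~\ref{sec:upper} and~\ref{sec:lower}. The second is the main contribution. Section~\ref{sec:final} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:bracket}.

\begin{theorem}\label{thm:upper}
$\JC$ is in \cls{PLS}.
\end{theorem}

\begin{theorem}\label{thm:lower}
$\JC$ is \cls{EOPL}-hard.
\end{theorem}

As in~\cite{ADD16,HMR26}, each curve is allowed to meet itself. Our hard instances use this freedom, and we do not know whether Theorem~\ref{thm:lower} holds for simple curves.

\subsection{Related work: Total search problems}

The closest earlier result is the \cls{UEOPL}-hardness in~\cite{HMR26}. The last step of our reduction (Section~\ref{sec:curves}) is their chain of detours, with a switch in place of each gap. It is also known that $\JC$ reduces to connected approximately envy-free cake cutting, both for three identical non-monotone agents~\cite{HMR26} and for seven additive agents~\cite{MS26}. By Theorem~\ref{thm:main}, these reductions now give \cls{CLS}-hardness.

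The orderings of faces that we use are close to shellings and to Forman's discrete Morse functions~\cite{For98}. Ball and Provan~\cite{BP88} used shellings to simplify inclusion--exclusion. The leftover face is an Euler characteristic obstruction, of the kind familiar from evasiveness~\cite{KSS84} and from Monet's work on building Boolean functions by adding and removing edges of the cube~\cite{Mon20}. The new steps here are to realise the cancellations by planar curves and to move the obstruction onto the solutions of a search problem.

\subsection{Related work: Proof complexity}

Nguyen and Cook~\cite{NC12} proved the discrete Jordan curve theorem in the theory $\mathbf{V}^0$ for simple curves given as sequences of edges. In the black-box model, \cls{PLS} corresponds to resolution of polylogarithmic width, and \cls{EOPL} corresponds to reversible resolution with terminals~\cite{GHJ24b}. Our results thus make the Jordan curve theorem a complete principle for the latter system. The proof of Theorem~\ref{thm:upper} uses the standard link between \cls{PLS} and computations with an \cls{NP} oracle~\cite{BK94,Tha24}. The proof of Theorem~\ref{thm:bracket} extends the gluing argument with which~\cite{GHJ24b} separated \cls{UEOPL} from \cls{EOPL}.

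\section{The Search Problems}\label{sec:problems}

\paragraph{Jordan curve.}
An instance of $\JC$ consists of circuits $R,B\colon\{0,\dots,T\}\to\{0,\dots,N\}^2$. They should describe walks, with steps of $\ell_1$-length at most one, from $(0,0)$ to $(N,N)$ and from $(0,N)$ to $(N,0)$, respectively. A solution is a pair $(s,t)$ with $R(s)=B(t)$, or a time at which one of these requirements fails. By interpolating between consecutive positions one may assume that the requirements hold. This formulation is equivalent to the one in~\cite{ADD16}, and so it lies in \cls{PPAD}; see~\cite[\S2.2]{HMR26} for both facts.

\paragraph{End of potential line.}
An instance of $\EoPL$ is a directed graph $\Gamma$ on $\{0,1\}^d$ in which all in-degrees and out-degrees are at most one. It comes with a potential $\pi\colon\{0,1\}^d\to\mathbb N$ that strictly increases along edges. Circuits compute $\pi$ and the neighbours of a vertex, and any edge that violates the conditions is ignored. The vertex $o=0^d$ has a successor and no predecessor. A solution is any other vertex of degree one. This problem is complete for \cls{EOPL}~\cite{FGMS20,GHJ24a}.

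The following normal form is standard. Its proof is in Appendix~\ref{sec:omitted}.

\begin{proposition}\label{prop:cube}
$\EoPL$ reduces to its special case in which every edge of $\Gamma$ is an edge of the hypercube.
\end{proposition}

\section{Upper Bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We turn the two curves into an impossible drawing of a graph with three edges, and we shorten that drawing until it can be inspected directly.

\subsection{Queries and corrections}

A \emph{query} specifies a polynomial-time recognisable set of answers of polynomial length, one default answer in that set, and a polynomial-time computable integer score. The algorithm wants an answer of maximum score, but it may receive any answer in the set. A \emph{correction} is an answer to an earlier query that scores higher than the answer received. The next proposition is standard~\cite{BK94,Tha24}, and we prove it in Appendix~\ref{sec:omitted}.

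\begin{proposition}\label{prop:pls}
Suppose a deterministic polynomial-time algorithm makes queries and, whatever answers it receives, outputs a solution or a correction. Then the search problem is in \cls{PLS}.
\end{proposition}

In this section every step of a walk in $\mathbb Z^2$ has length exactly one. To arrange this for $R$ and $B$, double all coordinates and replace each idle step by a step to the right and back. A meeting of the new walks gives a meeting of the old ones. We keep the names $R$, $B$, and $N$, so the walks now lie in $[0,N+1]\times[0,N]$. A \emph{position} of a walk is an index into it. Two positions \emph{coincide} if they are at the same point.

\begin{lemma}[Tripod Lemma]\label{lem:tripod}
Given a walk $F=(F_0,\dots,F_L)$ and a position $x$, one can use $O(\log(L+2))$ queries to find a point $w$ of $F$ and three walks from $w$ to $F_0$, $F_L$, and $F_x$ such that:
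\begin{enumerate}[label={\itshape(\roman*)},noitemsep]
\item They consist of $O(\log (L+2))$ subwalks of $F$, possibly reversed, and together they use no step of $F$ twice.
\item If non-initial positions of two different walks coincide, or a non-initial position is at $w$, then this yields a correction.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L=0$ take three trivial walks. Otherwise assume by symmetry that $x\le L/2$. Query for a pair $x'\le x\le s$ with $F_{x'}=F_s$ and with $s$ maximal. The default is $x'=s=x$. Apply the lemma to $(F_0,\dots,F_x)$ and the position $x'$. This gives walks to $F_0$, $F_x$, and $F_{x'}$. Append $(F_s,\dots,F_L)$ to the last of them.

A coincidence as in (ii) that involves an appended position $s'>s$ matches $F_{s'}$ with a point of $(F_0,\dots,F_x)$, so it corrects our query. All other coincidences are covered by induction. The length of the walk at least halves in each call.
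\end{proof}

\subsection{Twisted thetas}

\begin{definition}[Twisted theta]
A \emph{twisted theta} is a triple $(e,f,g)$ of walks from a point $u$ to a point $v\ne u$ that have distinct first steps, distinct last steps, and the same counterclockwise order around $u$ as around $v$. A \emph{conflict} is an interior position located at $u$ or $v$, or a pair of coinciding interior positions of two different walks.
\end{definition}

The condition on the orders is equivalent to saying that $e$ attaches to the closed walk $fg^{-1}$ from the left at one of $u,v$ and from the right at the other. Every twisted theta has a conflict. Otherwise, erasing loops would leave three internally disjoint simple paths with the same first and last steps. Then $e$ would join the two sides of the simple polygon $fg^{-1}$ without meeting it.

Our first twisted theta has $u=(-2,N)$ and $v=(-2,N+1)$. The walk $g$ is a single step, and
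\begin{align*}
f&\colon\ u\to(-2,0)\to(0,0)\xrightarrow{\,R\,}(N,N)\to(N,N+2)\to(-2,N+2)\to v,\\
e&\colon\ u\to(0,N)\xrightarrow{\,B\,}(N,0)\to(N,-1)\to(-3,-1)\to(-3,N+1)\to v.
\end{align*}
Each of its conflicts is a meeting of $R$ and $B$. We store every walk as a list of \emph{pieces}, each of which is a straight segment or a subwalk of $R$ or $B$. The \emph{weight} of a walk is its number of steps in pieces of the second kind.

\subsection{Shortening}

\begin{lemma}\label{lem:shorten}
Suppose some walk of a twisted theta has weight at least $2$. With polynomially many queries one can find a conflict, a correction, or a twisted theta with at most $8/9$ of the total weight. In the last case, every conflict of the new theta yields a conflict of the old one or a correction.
\end{lemma}

\begin{proof}
Let $e$ be the heaviest walk. Choose an interior position $m$ of $e$ that has at least a third of the weight of $e$ on either side. If $e_m\in\{u,v\}$, we have a conflict. Otherwise take a walk $\gamma$ of $O(1)$ straight segments that avoids $u$ and $v$ and leads from $e_m$ to an interior position of $f$ or $g$. Such a target exists because the first steps of $f$ and $g$ do not both end at $v$.

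Query for the earliest coincidence of $\gamma$ with an interior position of $f$ or $g$, and truncate $\gamma$ there. Say $\gamma$ now ends at $f_x$. If $\gamma$ has become trivial, then $e_m=f_x$ is a conflict, so assume it has not.

Apply Lemma~\ref{lem:tripod} to the interior of $f$ and the position $x$. We get a point $w$ and walks $P_1,P_2,P_3$. Add one step to each of $P_1$ and $P_2$ to obtain walks $f_u$ from $w$ to $u$ and $f_v$ from $w$ to $v$. Let $\tau=P_3\gamma^{-1}$, which leads from $w$ to $e_m$. Sort the positions in play into nine groups:
\[
u,\quad v,\quad w,\quad P_1,\,P_2,\,P_3\text{ without their starts},\quad \gamma\text{ without its end},\quad\text{the interiors of $e$ and of $g$}.
\]
Call a coincidence between two different groups \emph{useful}, unless it is between $\gamma$ and $e$. Every useful coincidence yields a correction or an old conflict:
\begin{itemize}[label=$-$,noitemsep]
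\item If it involves $\gamma$, then it is an earlier coincidence of $\gamma$ with the interior of $f$ or $g$.
\item If it lies among $w,P_1,P_2,P_3$, then Lemma~\ref{lem:tripod} gives a correction.
\item In all other cases it is a conflict of $(e,f,g)$.
\end{itemize}

We may therefore assume that $w\notin\{u,v\}$ and that $f_u,f_v,\tau$ have distinct first steps. The closed walk $C=f_u^{-1}f_v\,g^{-1}$ has the same steps at $u$ and $v$ as $fg^{-1}$, so $e$ attaches to $C$ from different sides at its two ends. At one of these ends, say $v$, the side differs from the side on which $\tau$ attaches at $w$. Then
\[
\bigl(\tau\cdot e[m,v],\ \ f_v,\ \ f_u\cdot g\bigr)
\]
is a twisted theta from $w$ to $v$, where $e[m,v]$ is the part of $e$ from $m$ on. All its conflicts are useful coincidences. It omits the part of $e$ before $m$, which carries at least $1/9$ of the total weight, and it repeats no step of the old theta.
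\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:shorten} repeatedly. Each round cuts pieces at polynomially many places and adds $O(1)$ segments, so the descriptions stay polynomial. Unless we stop earlier, all three walks have weight at most one after $O(\log T)$ rounds. The theta then consists of polynomially many straight segments, and we find a conflict by comparing them. Tracing this conflict back through the rounds gives a correction or a meeting of $R$ and $B$. Now apply Proposition~\ref{prop:pls}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix an instance $(\Gamma,\pi)$ on $\{0,1\}^d$ as in Proposition~\ref{prop:cube}. The \emph{code} of a vertex $v$ is the integer $2^d\pi(v)+v$. Choose $M=2^\ell$ larger than all codes, and let
\[
Y\subseteq\{0,\dots,M-1\}
\]
be the set of codes of non-isolated vertices. Below, ``polynomial'' means polynomial in $\ell$, with unit cost for evaluating the circuits of the instance.

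\subsection{Switches}

A \emph{predicate} is a monotone Boolean function $\varphi$ on subsets of $\{0,\dots,M-1\}$. A \emph{witness} for $\varphi$ is a set $X\subseteq Y$ with $\varphi(X)=1$. One should think of $X$ as the elements of $Y$ that a curve currently knows.

\begin{definition}[Switch]
A \emph{switch} for $\varphi$ consists of a drawing and a set of routing rules.

The drawing occupies a square. The midpoints of its left, right, top, and bottom sides are the \emph{terminals} $\tW,\tE,\tN,\tS$. The terminals $\tW,\tE$ are red and $\tN,\tS$ are blue. The square contains axis-parallel red and blue \emph{wires}, and disjoint smaller squares holding other switches, its \emph{children}. A child may be rotated and may have its colours exchanged. Wires stay outside the children and touch the boundary of a square only at terminals of their own colour. Wires of different colours are disjoint, except in the crosses defined below.

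The rules concern three kinds of \emph{tasks}, each of which carries a set $X\subseteq Y$.
\begin{itemize}[label=$-$,noitemsep]
\item $\Pass(X)$: travel from $\tW$ to $\tE$.
\item $\Cut(X)$: travel from $\tN$ to $\tS$. Here $X$ must be a witness.
\item $\Jump(X)$: travel from $\tW$ to $\tE$ by a route that the parent provides. Here too $X$ must be a witness.
\end{itemize}
The rules expand the switch's own $\Pass$ and $\Cut$, and every $\Jump$ of a child that can arise, into a sequence of subtasks that makes the required journey. A subtask is a segment of wire, a $\Pass$ or $\Cut$ of a child, or the switch's own $\Jump$. It has the colour of the task being expanded and may be run backwards. Its set contains the set of that task, and equals it unless we say otherwise.

Expanding a $\Pass$ or $\Cut$ recursively gives a \emph{task tree}, whose leaves are segments and jumps of the switch itself. We require that the tree of a $\Cut$ has no such jumps.
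\end{definition}

We track three parameters, each maximised over the task trees of the switch. The \emph{depth} is the depth of the tree. The \emph{jump depth} is the largest depth of a jump of the switch itself. The \emph{load} is the largest number of jumps of its children on one root-to-leaf path.

A root-to-leaf path enters children one after another, and every visit except possibly the last ends in a jump of that child. Hence, if a switch has load $J$, and its children have jump depth at most $a$ and depth at most $b$, then
\begin{equation}\label{eq:depth}
\text{depth}\ \le\ J(a+1)+1+b .
\end{equation}
Since $b$ appears with coefficient one, our main concern is to keep jump depths small.

\paragraph{Crosses.}
A \emph{cross} has no children. It consists of the two straight wires $\tW\tE$ and $\tN\tS$, and $\Cut$ follows the second. We use two kinds.
\begin{itemize}[label=$-$]
\item A \emph{test} is a switch for a predicate $\varphi$ that depends only on a known set $Z$ of polynomial size. If $\varphi(Y\cap Z)=0$, then $\Pass(X)$ follows the wire. Otherwise it expands to $\Jump(X\cup(Y\cap Z))$. One wire is used only if there is no witness, and the other only if there is one. Constant predicates have tests.
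\item A \emph{fault} is labelled with a solution of $\Gamma$. Its $\Pass$ always follows the wire. A fault is a switch for every predicate.
\end{itemize}
Both kinds have depth one and jump depth at most one.

Call a switch \emph{explicit} if it and its descendants have names of polynomial length from which one can compute, in polynomial time, their location, their parent, their label (for faults), and the number of subtasks and the $k$-th subtask of any task. Here $k$ is written in binary, and all coordinates must be dyadic rationals of polynomial length. Our goal is the following lemma.

\begin{lemma}[Switch Lemma]\label{lem:switch}
For every interval $S\subseteq\{0,\dots,M-1\}$, the predicate ``$X$ meets $S$'' has an explicit switch of polynomial depth, uniformly in $S$.
\end{lemma}

\subsection{Two gadgets}

In the drawings below, each child is a unit square that we specify by its centre. It interrupts the wires through that centre. We place each finished drawing in a square whose side is a power of two, and we extend the four terminal wires to its boundary.

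\begin{lemma}[Conjunction]\label{lem:and}
From switches for $\varphi_1$ and $\varphi_2$ of jump depths $a_1$ and $a_2$ one obtains a switch for $\varphi_1\land\varphi_2$ of jump depth at most $a_1+a_2+3$ and load at most $2$.
\end{lemma}

\begin{proof}
Place the two children at $(0,2)$ and $(0,-2)$. The blue wire runs along $x=0$. The red wire is the square with corners $(\pm2,\pm2)$, joined to $\tW$ at $(-2,0)$ and to $\tE$ at $(2,0)$.

The task $\Cut$ cuts both children, and $\Pass$ passes the first child. A jump of the first child goes the other way around the red square and passes the second child. A jump of the second child therefore carries a witness for both predicates. It goes to $\tW$, uses our own $\Jump$, and returns from $\tE$.
\end{proof}

Now let $A_1,\dots,A_K$ be predicates. Put
\[
H_j=A_1\lor\dots\lor A_j,\qquad D_j=A_j\land H_{j-1},
\]
where $H_0=0$, so that $H_j=H_{j-1}-D_j+A_j$. For a witness $X$ of $H_K$, let $j(X)$ be the least $j$ with $A_j(X)=1$.

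\begin{lemma}[Union Lemma]\label{lem:union}
Suppose that $j(\cdot)$ takes at most $c$ values on every increasing chain of witnesses, where $c\ge1$. For each $j$, suppose we have \emph{lane} switches for $D_j$ and $A_j$ of jump depth at most $a$, and arbitrary \emph{auxiliary} switches for $H_{j-1}$ and $A_j$. Then there is a switch for $H_K$ with these children, of jump depth at most $a+2$ and load at most $c$.
\end{lemma}

Note that the auxiliary switches do not contribute to the jump depth.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.42,thick,
 box/.style={draw=black,fill=white,minimum size=6.5mm,inner sep=0pt,font=\small}]
\draw[BrickRed] (-1,0)--(21,0) (0,-4)--(0,4)--(20,4)--(20,0) (10,0)--(10,4)
 (0,-4)--(15,-4)--(15,0) (5,-4)--(5,0);
\draw[MidnightBlue,dashed] (5,2)--(5,6)--(15,6)--(15,2) (10,6)--(10,7)
 (3,-2)--(3,2)--(7,2)--(7,-2) (13,-2)--(13,2)--(17,2)--(17,-2)
 (3,-2)--(17,-2)--(17,-6)--(10,-6)--(10,-7);
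\node[box] at (3,0) {$D_1$}; \node[box] at (7,0) {$A_1$};
\node[box] at (13,0) {$D_2$}; \node[box] at (17,0) {$A_2$};
\node[box,fill=gray!25] at (5,4) {$H_0$}; \node[box,fill=gray!25] at (15,4) {$H_1$};
\node[box,fill=gray!25] at (5,-2) {$A_1$}; \node[box,fill=gray!25] at (15,-2) {$A_2$};
\node[left] at (-1,0) {$\tW$}; \node[right] at (21,0) {$\tE$};
\node[above] at (10,7) {$\tN$}; \node[below] at (10,-7) {$\tS$};
\node[below right] at (0,0) {$p_0$}; \node[below] at (10,0) {$p_1$}; \node[below] at (20,0) {$p_2$};
\node[above] at (5,0) {$q_1$}; \node[above] at (15,0) {$q_2$};
\node[below] at (7,-2) {$z_1$}; \node[right] at (17,-2) {$z_2$};
\end{tikzpicture}
\caption{The union gadget for $K=2$. Red wires are solid and blue wires are dashed. Red passes the white (lane) switches and cuts the grey (auxiliary) ones. Blue does the opposite.}
\label{fig:union}
\end{figure}

\begin{proof}
\emph{Drawing.} See Figure~\ref{fig:union}. Let $p_j=(10j,0)$, $q_j=(10j-5,0)$, and $z_j=(10j-3,-2)$.

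The red wires are the horizontal lines $y=0$ and $y=4$ for $0\le x\le 10K$, the line $y=-4$ for $0\le x\le 10K-5$, a vertical wire from each $p_j$ up to $y=4$, and vertical wires from $p_0$ and from each $q_j$ down to $y=-4$. We join $\tW$ to $p_0$ and $\tE$ to $p_K$.

The blue wires are the line $y=6$ for $5\le x\le10K-5$, the line $y=-2$ for $3\le x\le 10K-3$, and, for each $j$, the arch
\[
(10j-7,-2)\to(10j-7,2)\to(10j-3,2)\to z_j
\]
together with a vertical wire from $(10j-5,2)$ up to $y=6$. We join $\tN$ to $(5K,6)$, and we join $z_K$ to $\tS$ through $(10K-3,-6)$ and $(5K,-6)$.

The colours meet at exactly four points for each $j$, and we place the children there. The lane switches for $D_j$ and $A_j$ go at $(10j-7,0)$ and $(10j-3,0)$. The switch for $H_{j-1}$, called \emph{bridge}~$j$, goes at $(10j-5,4)$. The auxiliary switch for $A_j$, called \emph{drain}~$j$, goes at $(10j-5,-2)$. Bridges and drains are oriented and coloured so that blue passes them and red cuts them.

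\emph{Red rules.} The task $\Pass$ follows the line $y=0$ and passes every lane switch. For their jumps we have two routes that use only wires and cuts.
\begin{enumerate}[label=(R\arabic*),noitemsep,leftmargin=3em]
\item If $H_j(X)=1$, we can go from $p_j$ to $\tE$ along $y=4$, cutting bridges $j+1,\dots,K$.
\item If $A_j(X)=1$, we can go from $q_j$ to $\tW$ along $y=-4$, cutting drain $j$.
\end{enumerate}
A jump of the lane switch for $D_j$ carries a witness for both $H_{j-1}$ and $A_j$. It goes from $p_{j-1}$ to $\tE$ by (R1), to $\tW$ by our own $\Jump$ run backwards, and on to $q_j$ by (R2). A jump of the lane switch for $A_j$ carries a witness for both $A_j$ and $H_j$. It goes from $q_j$ to $\tW$ by (R2), to $\tE$ by our own $\Jump$, and on to $p_j$ by (R1). In both cases the set is a witness for $H_K$, and our own $\Jump$ has depth at most $a+2$.

\emph{Blue rules.} For a witness $X$ of $H_K$ and an index $i\ge j(X)$, define the route $\rho(X,i)$ from $\tN$ to $z_i$ as follows. With $j=j(X)$, it passes bridge $j$, cuts the lane switch for $A_j$ to reach $z_j$, and then passes drains $j+1,\dots,i$. The task $\Cut(X)$ follows $\rho(X,K)$ and then the wire to $\tS$.

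Auxiliary switches will be passed only on such routes. So bridge $i$ is passed only with a witness for $A_i$, and drain $i$ only with a witness for $H_{i-1}$. Sets grow along a task tree. Hence a jump of bridge $i$ or of drain $i$ carries a witness $X$ for both $A_i$ and $H_{i-1}$.
\begin{itemize}[label=$-$,noitemsep]
\item A jump of drain $i$ goes over the $i$-th arch, cutting the lane switches for $D_i$ and $A_i$.
\item A jump of bridge $i$ goes from its upper terminal to $\tN$, follows $\rho(X,i)$, cuts the lane switch for $A_i$ upwards, and arrives at its lower terminal.
\end{itemize}
No blue rule passes a lane switch, so the tree of $\Cut$ does not contain our own $\Jump$.

\emph{Load.} A path below $\Pass$ contains at most one jump of a child. Consider a path below $\Cut$. Bridge $i$ is passed with a set $X$ such that $j(X)=i$, and it jumps with a superset $X'$ such that $j(X')<i$. So the path contains at most $c-1$ jumps of bridges. A jump of a drain expands into wires and cuts, so no jump of a child follows it. The load is at most $c$.
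\end{proof}

The two gadgets give a switch for any monotone combination of predicates. Its jump depth is too large for a lane switch, but good enough for an auxiliary one.

\begin{lemma}\label{lem:monotone}
Let $\varphi_1,\dots,\varphi_\kappa$ have switches of jump depth at most $a$, and let $g\colon\{0,1\}^\kappa\to\{0,1\}$ be monotone. Then $g(\varphi_1,\dots,\varphi_\kappa)$ has a switch that consists of at most $2\kappa$ levels of gadgets above tests and copies of the given switches. All these gadgets have load at most $2$ and jump depth at most $\kappa(a+5)+1$.
\end{lemma}

\begin{proof}
For $\kappa=0$ use a test. Otherwise let $g_0\le g_1$ be the predicates obtained by fixing the first argument of $g$ to $0$ and to $1$. Apply Lemma~\ref{lem:union} with $A_1=g_0$ and $A_2=\varphi_1\land g_1$. The remaining predicates it needs are $D_1=H_0=0$, $H_1=g_0$, and $D_2=\varphi_1\land g_0$. Induction and Lemma~\ref{lem:and} supply all the children. The jump depth grows by at most $(a+3)+2$ per argument.
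\end{proof}

\subsection{Shellings}

We write the faces of the $k$-cube as strings in $\{0,1,*\}^k$ and order them by inclusion.

\begin{definition}[Shelling]
A \emph{shelling} of the $k$-cube is a map $\iota$ from its faces to $\{1,\dots,K\}$ such that
\begin{enumerate}[label=(S\arabic*),noitemsep,leftmargin=3em]
\item $F\subseteq G$ implies $\iota(G)\le\iota(F)$, and
\item every nonempty class $\iota^{-1}(j)$ is an interval $\{F: F_j\subseteq F\subseteq G_j\}$.
\end{enumerate}
The class is \emph{critical} if $F_j=G_j$. The shelling is \emph{explicit} if one can compute $\iota$ in polynomial time and, given $j$, compute $(F_j,G_j)$ or learn that the class is empty.
\end{definition}

The \emph{standard shelling} puts $\iota(F)=2^k-x$, where $x$ is the largest vertex of $F$ read as a binary number. The class of $x$ ranges from $x$ to the face obtained by replacing each $1$ in $x$ by $*$. Its only critical class is the last one, $\{0^k\}$.

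Every shelling has a critical class, because there are $3^k$ faces and all other classes have even size. The next lemma makes the critical classes hard to find. From now on let $r=d+1$.

\begin{lemma}[Shelling Lemma]\label{lem:shelling}
The $r$-cube has an explicit shelling in which every critical class yields a solution of $\Gamma$.
\end{lemma}

\begin{proof}
Write a face as $(F,c)$, where $F$ is a face of the $d$-cube and $c\in\{0,1,*\}$. Call $F$ a \emph{$\Gamma$-face} if it is an edge or a non-isolated vertex of $\Gamma$. Let $v^-$ and $v^+$ denote the edges that enter and leave a vertex $v$. We list the classes in order, in five stages.
\begin{enumerate}
\item The classes $\{(F,1),(F,*)\}$ for all $F$ that are not $\Gamma$-faces, by decreasing dimension.
\item The classes $\{(v,*),(v^-,*)\}$ for all non-isolated $v\ne o$, by decreasing potential. If $v$ has no predecessor, the class is $\{(v,*)\}$.
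\item The faces $(F,0)$ with $F\ne o$, grouped and ordered as in the standard shelling of the $d$-cube. This leaves out exactly the critical class of that shelling.
\item The class $\{(o,0),(o,*)\}$.
\item The classes $\{(v,1),(v^+,1)\}$ for all non-isolated $v$, by increasing potential. If $v$ has no successor, the class is $\{(v,1)\}$.
\end{enumerate}
Every edge of $\Gamma$ leaves one vertex and enters one vertex other than $o$. So each face is listed exactly once, and (S2) holds. The critical classes come from the sinks and from the sources other than $o$, which are solutions. To make the shelling explicit, number a class by concatenating its stage, its sorting key, and the name of its smallest face. Unused numbers are empty classes.

It suffices to check (S1) for pairs of faces that differ in only one of the two components.
\begin{itemize}[label=$-$]
\item $(F,0)\subset(F,*)$. For $F=o$ the two faces share a class. Otherwise the smaller one is in stage~3 and the larger one is in stage 1 or 2.
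\item $(F,1)\subset(F,*)$. If $F$ is not a $\Gamma$-face, they share a class. Otherwise the smaller one is in stage~5 and the larger one is in stage 2 or 4.
\item $(F,0)\subset(F',0)$. The standard shelling handles $F\ne o$. For $F=o$, note that stage 4 follows stage 3.
\item $(F,c)\subset(F',c)$, where $c\in\{1,*\}$ and $F'$ is not a $\Gamma$-face. The larger face is in stage 1. The smaller one is later in that stage, or in a later stage.
\item $(F,c)\subset(F',c)$, where $c\in\{1,*\}$ and $F'$ is an edge $u\to v$ of $\Gamma$. Then $F\in\{u,v\}$ and $\pi(u)<\pi(v)$. The face $(F',*)$ shares a class with $(v,*)$, and this class precedes that of $(u,*)$. The face $(F',1)$ shares a class with $(u,1)$, and this class precedes that of $(v,1)$.\qedhere
\end{itemize}
\end{proof}

\paragraph{Splitting along a shelling.}
A \emph{system} $\calS$ is a list of disjoint subsets of $\{0,\dots,M-1\}$, called \emph{blocks}. Let $\Hit[\calS]$ be the predicate ``$X$ meets every block''. Blocks may be empty, in which case the predicate is false.

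To \emph{split} $\calS$, we choose $k$ blocks $S_1,\dots,S_k$, partition each into two nonempty \emph{halves} $S_i^0$ and $S_i^1$ of possibly different sizes, and choose a shelling $\iota$ of the $k$-cube. For a face $F$, obtain $\calS_F$ from $\calS$ by replacing each $S_i$ with $S_i^0$ if $F_i=0$, with $S_i^1$ if $F_i=1$, and with both halves as separate blocks if $F_i=*$. For a nonempty class $j$, let $Z_j$ be the union of the halves that do not occur in $\calS_{G_j}$. The class has two \emph{successors}: the system $\calS_{F_j}$, and the system $\calS_{F_j}+Z_j$ that has $Z_j$ as one further block.

\begin{lemma}\label{lem:split}
Let $A_j=\Hit[\calS_{F_j}]$ for nonempty classes, and $A_j=0$ for empty ones. In the notation of the Union Lemma:
\begin{enumerate}[label={\itshape(\roman*)},noitemsep]
\item $H_K=\Hit[\calS]$, and $D_j=\Hit[\calS_{F_j}+Z_j]$ for nonempty classes.
\item One can take $c=k+1$.
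\item Each $H_j$ and $A_j$ is a monotone function of the predicates ``$X$ meets $S'$'', where $S'$ ranges over the halves and the unsplit blocks. If $\iota$ is explicit, then these functions and $j(\cdot)$ are computable in polynomial time.
\item If class $j$ is not critical, then some half is disjoint from all blocks of its two successors.
\end{enumerate}
\end{lemma}

\begin{proof}
All the predicates vanish unless $X$ meets every block of $\calS$, so assume that it does. Let $\face(X)$ have $i$-th entry $0$, $1$, or $*$ according to whether $X$ meets only $S_i^0$, only $S_i^1$, or both. Then $A_j(X)=1$ if and only if $F_j\subseteq\face(X)$. By (S1) this implies $\iota(\face(X))\le j$, and by (S2) it holds for $j=\iota(\face(X))$. Hence $j(X)=\iota(\face(X))$, and $H_j(X)=1$ if and only if $\iota(\face(X))\le j$. This gives (iii) and the first part of (i). It also gives (ii), since $\face(X)$ grows with $X$.

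Suppose $A_j(X)=1$. Then $H_{j-1}(X)=1$ exactly when $\face(X)\not\subseteq G_j$, that is, when $X$ meets $Z_j$. This completes (i). For (iv), take a half that occurs in $\calS_{G_j}$ but not in $\calS_{F_j}$.
\end{proof}

\subsection{Proof of the Switch Lemma}

We construct a switch for ``$X$ meets $S$'' by induction on $|S|$, allowing $S$ to be a union of intervals. We first grow a tree of systems from the root $(S)$ by repeated splitting. We then turn this tree into a switch.

\paragraph{The tree of systems.}
Call a block \emph{large} if it has at least two elements. The \emph{mass} of a system is the total size of its large blocks. Every branch of the tree proceeds in rounds. If all blocks have fewer than $2r$ elements at the start of a round, the branch ends in a test. Otherwise take a largest block $L$. Cut it into $2r$ consecutive parts $L_1^0,L_1^1,\dots,L_r^0,L_r^1$, each of size at least $|L|/(4r)$, and put $L_i=L_i^0\cup L_i^1$. The round has three steps.
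\begin{enumerate}
\item \emph{Separate.} For $i=1,\dots,r-1$, split the block $L_i\cup\dots\cup L_r$ into $L_i$ and $L_{i+1}\cup\dots\cup L_r$, using the standard shelling of the $1$-cube. One of the four successors has both halves as blocks, and it continues this step. The other three have lost a half, and they go directly to Step~3.
\item \emph{Discard.} Split the $r$ blocks $L_1,\dots,L_r$ into their halves $L_i^0,L_i^1$, using the shelling from Lemma~\ref{lem:shelling}. Both successors of a critical class end their branches in a fault, labelled with the solution that the class yields. All other successors have lost a half, by Lemma~\ref{lem:split}(iv).
\item \emph{Tidy up.} Do the following $\ell$ times, or until no large block is left: split all large blocks at their medians, using the standard shelling.
\end{enumerate}

\begin{claim}\label{cl:rounds}
Every branch has at most $\Delta=4r\ell^2(r+\ell)$ splits, and every system has at most $1+(r+1)\Delta$ blocks.
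\end{claim}

\begin{proof}
In the standard shelling every $F_j$ is a vertex. So a standard split replaces each split block by one of its halves and adds at most one new block. The split in Step~2 increases the number of blocks by at most $r+1$. Hence the second statement follows from the first.

A block that is present at the start of Step~3 is halved $\ell$ times or until it is no longer large. So the only large blocks at the end of Step~3 are remnants of the at most $\ell$ blocks added during it. Every round therefore starts with at most $\ell$ large blocks, and $L$ holds at least a $1/\ell$ fraction of the mass.

Only large blocks are split, so an element outside the large blocks never enters one later. In Step~1 or Step~2, every surviving branch loses at least $|L|/(4r)$ elements of $L$. Thus a round multiplies the mass by at most $1-1/(4r\ell)$. The mass starts at no more than $2^\ell$, so there are at most $4r\ell^2$ rounds. Each round has at most $r+\ell$ splits.
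\end{proof}

\paragraph{The switch.}
We give each system $\calS$ in the tree a switch for $\Hit[\calS]$. At the leaves these are the tests and faults. The tests are legitimate because their systems have polynomially many elements. At an inner node we apply the Union Lemma to the predicates of Lemma~\ref{lem:split}. The lane switches are the switches of the successors, and tests for the constant $0$ in the case of empty classes.

The auxiliary switches come from Lemma~\ref{lem:monotone}. It needs switches for ``$X$ meets $S'$'', where $S'$ is a half or an unsplit block. Every such $S'$ is a subset of $S$ that misses one of the $2r$ parts into which $S$ was cut in the first round. During Steps 1 and 2 of that round this is clear from their description, and afterwards the whole system misses a part. Therefore
\begin{equation}\label{eq:shrink}
|S'|\le\bigl(1-\tfrac1{4r}\bigr)|S| ,
\end{equation}
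and the induction supplies these switches.

\paragraph{Depth.}
By the Union Lemma and Claim~\ref{cl:rounds}, the switch of every system has jump depth at most $2\Delta+1$. This bound does not involve the auxiliary switches, so the same bound holds at every level of the induction.

Lemma~\ref{lem:monotone} is applied to at most $\kappa=2+2(r+1)\Delta$ predicates at a time. So every switch in the entire construction has jump depth at most $\kappa(2\Delta+6)+1$ and load at most $\kappa+1$. By~\eqref{eq:shrink}, the induction on $|S|$ has $O(r\ell)$ levels. Each contributes at most $\Delta+2\kappa+1$ levels of nested switches. By~\eqref{eq:depth}, each level of nesting adds a polynomial amount to the depth. Hence the depth is polynomial.

\paragraph{Explicitness.}
Name a switch by the sequence of child indices that leads to it. This is a list of polynomially many numbers of polynomial length. A split cuts each chosen block at one point, so all blocks along the way are unions of polynomially many intervals. Both shellings are explicit. We can therefore follow a name and compute the current system, or the current restriction of the function $g$ in Lemma~\ref{lem:monotone}. That function is evaluated only once all its arguments are fixed.

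The rules in Lemmas~\ref{lem:and} and~\ref{lem:union} consist of a constant number of runs through consecutive children, so their $k$-th subtask is found by arithmetic. Finally, each level of nesting rescales coordinates by a power of two with a polynomial exponent. This proves Lemma~\ref{lem:switch}.\qed

\subsection{The curves}\label{sec:curves}

For $0\le i\le M$, let $\varphi_i$ be the predicate ``$X$ has an element that is at least $i$'', and let $\sigma_i$ be its switch from Lemma~\ref{lem:switch}. The predicate $\varphi_M$ has no witness. The codes of $o$ and its successor form a witness $X_0$ for $\varphi_0$ and $\varphi_1$.

A witness $X$ for $\varphi_i$ is also one for $\varphi_{i-1}$. Moreover, consider the vertex with the largest code in $X$. Either it is a sink of $\Gamma$, or adding the code of its successor to $X$ gives a witness $X^+$ for $\varphi_{i+1}$.

\paragraph{Drawing.}
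We work in the rectangle $[-1,2M+2]\times[-3,3]$. A red \emph{track} $y=1$ and a blue track $y=-1$ run across its full width. A blue \emph{cable} $y=3$ and a red cable $y=-3$ run from $x=-1$ to $x=2M$. Along the right side, the red track continues up to the top corner, and the blue track continues down to the bottom corner.

For even $i$, a blue wire on $x=2i$ joins the blue track to the blue cable. We place $\sigma_i$ at $(2i,1)$, to be passed by red and cut by blue. For odd $i$, a red wire on $x=2i$ joins the red track to the red cable. We place $\sigma_i$ at $(2i,-1)$, to be passed by blue and cut by red.

\paragraph{Routing.}
Both curves start with the set $X_0$. Blue starts in the top left corner, follows its cable, and cuts $\sigma_0$. It then follows its track to the bottom right corner, passing $\sigma_1,\sigma_3,\dots,\sigma_{M-1}$. Red starts in the bottom left corner, follows its cable, and cuts $\sigma_1$. It then follows its track to the top right corner, passing $\sigma_2,\sigma_4,\dots,\sigma_M$.

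A jump of $\sigma_i$ can occur only for $0<i<M$, and it carries a witness $X$ for $\varphi_i$. If $X^+$ exists, the curve continues with the set $X^+$. It goes back along its track, cuts $\sigma_{i-1}$, follows its cable, cuts $\sigma_{i+1}$, and returns along its track to the far terminal of $\sigma_i$. If $X^+$ does not exist, then $X$ contains a sink. In that case the curve goes straight through the square of $\sigma_i$, and we call this segment \emph{failed}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each curve is now a task tree whose leaves are segments. Its depth $b$ is polynomial, because a root-to-leaf path passes at most one of the $\sigma_i$ and then cuts at most one. The sets $X$ grow only at tests, by polynomially many elements at a time, so they have polynomial size.

Pad the tree with idle tasks so that all leaves have depth $b$ and all inner nodes have $2^p$ children, for a polynomial $p$. Rescale the axes so that the rectangle becomes a square and all coordinates become integers. Take $p$ large enough that every segment is shorter than $2^p$. A time is a tuple $(k_1,\dots,k_b,t)$ of $p$-bit numbers, in lexicographic order. To find the position at this time, descend through the subtasks $k_1,\dots,k_b$, and then walk $t$ steps along the segment, stopping at its end. This takes polynomial time and defines a valid instance of $\JC$.

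Suppose a red time and a blue time have the same position. If one of them lies on a failed segment, its set $X$ gives a sink of $\Gamma$. Otherwise the position lies on wires of both colours. It is then the centre of a cross, and both wires of that cross are being used. This cannot happen in a test. So the cross is a fault, and its label is a solution of $\Gamma$. In both cases we compute the solution by repeating the descent.
\end{proof}

\section{Proofs of Theorems 1 and 2}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\JC\in\cls{PPAD}$ by~\cite{ADD16} and $\JC\in\cls{PLS}$ by Theorem~\ref{thm:upper}. By Theorem~\ref{thm:lower}, $\JC$ is \cls{EOPL}-hard. Finally, $\cls{CLS}=\cls{PPAD}\cap\cls{PLS}=\cls{EOPL}$ by~\cite{FGHS23,GHJ24a}.
\end{proof}

We turn to Theorem~\ref{thm:bracket}. An instance of the bracket principle~\cite{GMRS25} is a string $s_1,\dots,s_m$. Each symbol has a colour, a type, and a pointer to its \emph{mate}. The type is opening, closing, or trivial, and a trivial bracket counts as both opening and closing. A solution is a violation of one of the following axioms, and it involves at most four symbols.
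\begin{itemize}[label=$-$,noitemsep]
\item The symbol $s_1$ is red and opening, and $s_m$ is blue and closing.
\item Pointers are mutual. A symbol that is its own mate is trivial. Any other pair of mates is an opening bracket and a later closing bracket of the same colour.
\item No two pairs of mates interleave.
\item No red closing bracket is directly followed by a blue opening bracket.
\end{itemize}

A black-box reduction of depth $q$ computes each $s_i$ by a decision tree of depth $q$. For each violation it has another such tree, which outputs a solution whenever that violation occurs. The reduction is \emph{efficient} if $q$ and $\log m$ are polylogarithmic in the length of the input. The reduction of Section~\ref{sec:lower} only evaluates the given circuits, so it is efficient in the same sense. It therefore suffices to treat $\EoPL$.

We take the vertex set $[n]\times[n]$, where the potential is the first coordinate, called the \emph{layer}. We let $o=(1,1)$. The input variables are the successor and predecessor pointers, which may be null. Suppose a reduction of depth $q\le n/100$ is given. We show that
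\begin{equation}\label{eq:bracket}
q^2\log^2 m=\Omega(n).
\end{equation}

We use only inputs with mutual pointers. We strengthen each query to a \emph{probe}, which reads both pointers of a vertex and the pointers back from its neighbours. A \emph{line input} consists of a single path from $o$ through all $n$ layers that begins $(1,1),\dots,(q+3,1)$. A \emph{certificate} for $s_i$ is the partial assignment, of at most $4q$ variables, that its tree reads on some line input. The certificate is \emph{low} if all its edges lie in the first $n/2$ layers.

\begin{claim}\label{cl:glue}
If at most four low certificates are mutually consistent, then their symbols violate no axiom.
\end{claim}

\begin{proof}
Together with the fixed initial path, the certificates describe some isolated vertices and some disjoint paths in the first $n/2$ layers. The outer pointers at the ends of these paths are unassigned, except at $o$. Every path other than the one from $o$ starts above layer $q+3$.

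Suppose there is a violation. Run its tree, and then probe the vertex that it outputs. If a probed vertex lies on a path, supply its missing neighbours from the untouched vertices of the adjacent layers (giving $o$ no predecessor). Otherwise declare it isolated. Within $q+1$ probes no path is extended into the first or last layer, and we do not run out of untouched vertices. Set all remaining pointers to null. On the resulting input the violation occurs, but the output is not a solution.
\end{proof}

Fix a line input. Call an index \emph{low} if its certificate on this input is low. An \emph{arc} is a pair of low indices that point to each other.

\begin{claim}\label{cl:separate}
Let $I_1,I_2,I_3,I_4$ be disjoint sets of indices that occur in this cyclic order. With $O(q^2)$ probes we can establish that no arc joins $I_1$ to $I_3$, or that no arc joins $I_2$ to $I_4$.
\end{claim}

\begin{proof}
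This is the standard way of turning certificates into a decision tree. Let $\mathcal A$ consist of all consistent unions of two low certificates that describe an arc between $I_1$ and $I_3$. Define $\mathcal B$ likewise for $I_2$ and $I_4$. By Claim~\ref{cl:glue}, every member of $\mathcal A$ disagrees with every member of $\mathcal B$ on some variable.

In each round, pick a member of $\mathcal A$ that is consistent with the probes so far, and probe all its variables. If there is none, we are done. The round reveals a new variable of every member of $\mathcal B$ that was still consistent. So no member of $\mathcal B$ survives $8q+1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
Finding an edge beyond layer $n/2$ of a line input takes $\Omega(n)$ probes. Indeed, an adversary can extend the known path by one edge whenever its end is probed, and declare all probed vertices off that path isolated. To prove~\eqref{eq:bracket}, we find such an edge with $O(q^2\log^2m)$ probes.

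Whenever we evaluate a symbol, we also evaluate its mate. If one of them is not low, we have found the edge. Assume that this never happens. Then every evaluated index lies on an arc, by Claim~\ref{cl:glue}. We maintain a set $J$ of indices with three properties.
\begin{enumerate}[label=(J\arabic*),noitemsep,leftmargin=3em]
\item No arc has exactly one end in $J$.
\item The first and last indices of $J$ have been evaluated. They hold a red opening bracket and a blue closing bracket, respectively.
\item No two low indices that are consecutive in $J$ hold a red closing bracket followed by a blue opening bracket.
\end{enumerate}
By Claim~\ref{cl:glue} we can start with $J=[m]$.

Suppose $|J|\ge4$. View $J$ as a cycle and cut it into four nearly equal intervals. By Claim~\ref{cl:separate}, we can name them $P,I,Q,I'$ in cyclic order so that no arc joins $P$ to $Q$. While $|I|>1$, cut $I$ into a half $I_1$ next to $P$ and a half $I_2$ next to $Q$, and apply Claim~\ref{cl:separate} to $P,I_1,I_2,Q$. If no arc joins $P$ to $I_2$, move $I_2$ into $Q$. If no arc joins $I_1$ to $Q$, move $I_1$ into $P$. Do the same for $I'$.

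Now evaluate the two remaining indices. Put each into $Q$ if its mate is in $Q$, and into $P$ otherwise. We have cut $J$ into two cyclic intervals with no arc between them, each of size at least $\lfloor|J|/4\rfloor$. One of them, call it $U$, is an interval in the linear order of $J$.

Evaluate the first and last indices of $U$ and of $J\setminus U$. Their mates lie in the same sets, so the first indices are opening and the last ones are closing. If $U$ starts red and ends blue, replace $J$ by $U$. Otherwise replace $J$ by $J\setminus U$. In the second case the properties persist for the following reasons.
\begin{itemize}[label=$-$,noitemsep]
\item If $U$ is a prefix, it starts red and hence ends red. By (J3), the set $J\setminus U$ starts red. The case of a suffix is symmetric.
\item If $U$ lies in the middle and follows a low red closing bracket, then by (J3) it starts red. Hence it ends red, and it is not followed by a low blue opening bracket.
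\end{itemize}

After $O(\log m)$ such rounds, each of $O(q^2\log m)$ probes, we have $|J|<4$. Evaluate all of $J$. By (J1) and Claim~\ref{cl:glue}, its symbols form a well-parenthesised string. By (J2) and (J3), this string contradicts the bracket principle. So we must have met an index that is not low. This proves~\eqref{eq:bracket} and the theorem.
\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Given an instance on $\{0,1\}^n$, replace each edge $u\to v$ by the path
\[
(u,u,0)\rightsquigarrow(u,v,0)\to(u,v,1)\rightsquigarrow(v,v,1)\to(v,v,0)
\]
in $\{0,1\}^{2n+1}$, where $\rightsquigarrow$ flips the differing bits from left to right. An interior vertex $(u,w,0)$ has $w\neq u$ and can belong only to the edge leaving $u$. An interior vertex $(w,v,1)$ can belong only to the edge entering $v$. So the paths are internally disjoint, and neighbours can be computed locally.

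Each path has at most $2n+2$ edges. Give $(u,u,0)$ the potential $(2n+2)\pi(u)$, and give the $i$-th interior vertex after it the potential $(2n+2)\pi(u)+i$. All other vertices are isolated and get potential zero. The new solutions are exactly the vertices $(v,v,0)$ for which $v$ is an old solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pls}]
Let the feasible points be the sequences of answers in complete runs of the algorithm. Compare two of them lexicographically by their sequences of scores, padded to a common length. The initial point uses all the defaults. If a run ends with a correction, its neighbour keeps the answers before the corrected query, uses the correction, and continues with defaults. This neighbour is strictly better. So every local optimum is a run that ends with a solution.
\end{proof}

\begin{thebibliography}{GHJ\textsuperscript{+}24b}
\small

\bibitem[ADD16]{ADD16}
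A.~Adler, C.~Daskalakis, and E.~D. Demaine. The complexity of Hex and the Jordan curve theorem. In \emph{ICALP}, pages 24:1--24:14, 2016.

\bibitem[BK94]{BK94}
S.~R. Buss and J.~Kraj\'{\i}\v{c}ek. An application of Boolean complexity to separation problems in bounded arithmetic. \emph{Proceedings of the London Mathematical Society}, 69, 1994.

\bibitem[BP88]{BP88}
M.~O. Ball and J.~S. Provan. Disjoint products and efficient computation of reliability. \emph{Operations Research}, 36, 1988.

\bibitem[DP11]{DP11}
C.~Daskalakis and C.~Papadimitriou. Continuous local search. In \emph{SODA}, 2011.

\bibitem[FGHS23]{FGHS23}
J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani. The complexity of gradient descent: $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$. \emph{Journal of the ACM}, 70, 2023.

\bibitem[FGMS20]{FGMS20}
J.~Fearnley, S.~Gordon, R.~Mehta, and R.~Savani. Unique end of potential line. \emph{Journal of Computer and System Sciences}, 114, 2020.

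\bibitem[For98]{For98}
R.~Forman. Morse theory for cell complexes. \emph{Advances in Mathematics}, 134, 1998.

\bibitem[GHJ\textsuperscript{+}24a]{GHJ24a}
M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao. Further collapses in TFNP. \emph{SIAM Journal on Computing}, 53, 2024. arXiv:2202.07761.

\bibitem[GHJ\textsuperscript{+}24b]{GHJ24b}
M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao. Separations in proof complexity and TFNP. \emph{Journal of the ACM}, 71, 2024. arXiv:2205.02168.

\bibitem[GMRS25]{GMRS25}
M.~G\"o\"os, G.~Maystre, K.~Risse, and D.~Sokolov. Supercritical tradeoffs for monotone circuits. In \emph{STOC}, 2025. Preprint on arXiv, November 2024.

\bibitem[HMR26]{HMR26}
A.~Hollender, G.~Maystre, and K.~Risse. On cutting cakes and crossing curves. arXiv:2606.13980, 2026.

\bibitem[KSS84]{KSS84}
J.~Kahn, M.~Saks, and D.~Sturtevant. A topological approach to evasiveness. \emph{Combinatorica}, 4, 1984.

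\bibitem[Mon20]{Mon20}
M.~Monet. Solving a special case of the intensional vs extensional conjecture in probabilistic databases. In \emph{PODS}, 2020.

\bibitem[MS26]{MS26}
S.~Mackenzie and M.~Suzuki. Nearly settling the complexity of connected $\varepsilon$-envy-free cake cutting. arXiv:2611.20890, 2026.

\bibitem[NC12]{NC12}
P.~Nguyen and S.~Cook. The complexity of proving the discrete Jordan curve theorem. \emph{ACM Transactions on Computational Logic}, 13, 2012. arXiv:1002.2954.

\bibitem[Tha24]{Tha24}
N.~Thapen. How to fit large complexity classes into TFNP. arXiv:2412.09984, 2024.

\end{thebibliography}

\end{document}
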